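\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\operatorname{e}}
\newcommand{\ehk}{\operatorname{e}_{\mathrm{HK}}}
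\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The increase of $F$-signature under birational morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the increase of $F$-signature along a proper birational morphism that is small or has non-positive discrepancies. Over an $n$-dimensional singularity of $F$-signature $s$, the increase at every exceptional point is at least $(s/n)^n$. Away from at most one point of the fiber, the $F$-signature even increases by a factor depending only on $n$. These results hold for arbitrary $F$-finite schemes. Toric examples show that the exponent $n$ is optimal and that the one exception does occur.
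\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $F$-finite local domain of characteristic $p>0$. Its $F$-signature $s(R)$ is the limiting proportion of the rank of $F^e_*R$ that is accounted for by free summands. The invariant goes back to \cite{SVdB} and \cite{HL}, and the limit exists by \cite{Tuc}. It equals $1$ exactly when $R$ is regular \cite{HL}, and it is positive exactly when $R$ is strongly $F$-regular \cite{AL}.

L.~Ma, T.~Polstra, K.~Schwede and K.~Tucker \cite{MPST} proved that the $F$-signature of a variety strictly increases along a proper birational morphism that is small or has non-positive discrepancies. In this paper we determine the order of the smallest possible increase. We write $s_x=s(\OO_{X,x})$ and $s_y=s(\OO_{Y,y})$.

\begin{mainthm}[Theorems \ref{thm.gap}, \ref{thm.two} and \ref{thm.canonical}]
Let $X$ be an $F$-finite strongly $F$-regular integral scheme, and let $\pi\colon Y\to X$ be a proper birational morphism with $Y$ normal. Let $y\in\Exc(\pi)$, $x=\pi(y)$ and $n=\dim\OO_{X,x}$. Assume that one of the following holds:
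\begin{itemize}
\item[(a)] $\pi$ is small;
\item[(b)] $K_X$ is $\QQ$-Cartier and $K_Y-\pi^*K_X\leq 0$ in a neighborhood of $y$.
\end{itemize}
Let $c$ be the codimension in $Y$ of a component of $\pi^{-1}(x)$ through $y$, so that $1\leq c\leq n-1$. Then
\begin{equation}\label{eq.main}
s_y-s_x\ \geq\ \frac{s_x^{\,n-1}s_y}{n\,c^{\,n-1}}\ >\ \Big(\frac{s_x}{n}\Big)^{n}.
\end{equation}
Moreover, put $\kappa_n=(n-1)^{n-1}/n^{n^2}$. Among the points $y\in\pi^{-1}(x)$ at which \textup{(a)} or \textup{(b)} holds, all but at most one satisfy
\begin{equation}\label{eq.factor}
s_y\ \geq\ \big(1+\tfrac12\kappa_n\big)\,s_x .
\end{equation}
Finally, if $\pi$ is small and is the blowup of $\OO_X(K_X)$, then \eqref{eq.main} holds with $s_y-2s_x$ on the left.
\end{mainthm}

The main theorem of \cite{MPST} concerns varieties over an algebraically closed field. It gives $s_y>s_x$ under (a) or (b), with a gap that depends on $\pi$ and is not effective. It also gives $s_y\geq 2s_x$ for small blowups of $\OO_X(\pm K_X)$. The strict inequality is modeled on a theorem of Y.~Liu and C.~Xu on normalized volumes \cite[Corollary 2.11]{LX}. We know of no earlier lower bound for $s_y-s_x$ in terms of $n$ and $s_x$. Transformation rules are known for finite morphisms \cite{CST}, and for the global $F$-signature of a big divisor under birational contractions \cite{LeePande}.

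In Section \ref{sec.examples} we show that the exponent $n$ in \eqref{eq.main} is optimal for every $n\geq 2$, even for crepant morphisms of Gorenstein toric varieties. The examples also show that the exception in \eqref{eq.factor} is needed, that the factor there cannot be made independent of $n$, and that the last assertion fails for the blowup of $\OO_X(-K_X)$. We do not claim that our dimensional constants are the best ones.

It is asked in \cite[Question 6.2]{MPST} whether the $F$-signature of the $\Proj$ of a finitely generated canonical or anti-canonical algebra can be controlled. When $K_X$ is not $\QQ$-Cartier, such a $\Proj$ is a nontrivial small modification, so \eqref{eq.main} applies. By Example \ref{ex.flip}, the order $s_x^n$ is optimal for both algebras. In particular, the factor $2$ of \cite{MPST} has no analog larger than $1$ in this generality.

Our proof is local. Put $R=\OO_{X,x}$ and $S=\OO_{Y,y}$. As in \cite{MPST} and \cite{LX}, we must show that $R$ misses a definite part of $S/I_e(S)$, where $I_e(S)$ is the Frobenius degeneracy ideal. Those papers do so through the growth of a first cohomology group on a compactification. We instead filter $R$ by ideals $\fb_t$ that impose vanishing to order $t$ at a second point $z\neq y$ of the fiber. The colength of $\fb_t$ in $R$ grows like $t^n$. The key step, Proposition \ref{prop.growth}, says that the codimension of its image in $S/I_e(S)$ grows at most like $t^{n-1}$. Comparing the two rates gives the theorem. For \eqref{eq.main} we also use a recent estimate of H.~Luo and T.~Polstra \cite{LuoPolstra}.

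\section{Preliminaries}\label{sec.prelim}

Schemes are Noetherian and separated. They are also $F$-finite of characteristic $p>0$, and hence excellent. Our statements are local on $X$, so $X$ may be taken affine, and then canonical divisors exist. We always write $q=p^e$. Length is denoted by $\ell$, and Hilbert--Samuel and Hilbert--Kunz multiplicities by $\ee$ and $\ehk$.

For a local domain $(R,\m)$ of dimension $n$, set
\[
I_e(R)=\{f\in R \mid \phi(F^e_*f)\in\m \text{ for all }\phi\in\Hom_R(F^e_*R,R)\}.
\]
Then $s(R)=\lim_e \ell(R/I_e(R))/q^n$. If the residue field is perfect, then $F^e_*R$ has rank $q^n$ and its largest free summand has rank $\ell(R/I_e(R))$. We use the following standard facts.
\begin{itemize}
\item[(F1)] We have $\m^{[q]}\subseteq I_e(R)$ and $I_e(R)^{[p]}\subseteq I_{e+1}(R)$. For every prime $\mathfrak p$ we have $R\cap I_e(R_{\mathfrak p})\subseteq I_e(R)$ and $s(R_{\mathfrak p})\geq s(R)$.
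\item[(F2)] If $s(R)>0$, then $R$ is strongly $F$-regular \cite{AL}, hence normal, and $s(R)=\lim_e\ehk(I_e(R))/q^n$ \cite[Sections 3 and 4]{Tuc}.
\item[(F3)] If $R\to R'$ is flat and local, then $s(R')\leq s(R)$, with equality when $R'/\m R'$ is regular \cite[Theorems 5.4 and 5.6]{Yao}.
\end{itemize}

Let $T$ be a local domain with infinite residue field, and let $\fc$ be primary to its maximal ideal. Then for every real $\lambda>\dim T$,
\begin{equation}\label{eq.pigeon}
\overline{\fc^{\lceil\lambda q\rceil}}\subseteq\fc^{[q]}\qquad\text{for } e\gg0 .
\end{equation}
Indeed, $\fc$ has a reduction $\fq$ with $\dim T$ generators, and $\fq^{q\dim T}\subseteq\fq^{[q]}$. Since $T$ is analytically unramified, there is an integer $b$ with $\overline{\fq^{i+b}}\subseteq\fq^i$ for all $i$ \cite[Theorem 9.1.2]{HS}.

The next lemma is the valuative form of an inequality of Luo and Polstra. We include the short proof.

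\begin{lemma}[{\textit{cf.} \cite[Corollary 4.7]{LuoPolstra}}]\label{lem.det}
Let $(R,\m)$ be a local domain of dimension $n\geq1$ with perfect residue field, and put $a_e=\ell(R/I_e(R))$. Let $v$ be a discrete valuation of the fraction field $K$ that is centered at $\m$. Then $v(f)\geq a_e\,v(\m)/q^{n-1}$ for all $f\in I_e(R)$.
\end{lemma}

\begin{proof}
Let $O$ be the valuation ring of $v$, and write $F^e_*R=R^{\oplus a_e}\oplus M$. The $O$-span of $F^e_*R$ in $F^e_*K$ is the free module $O^{\oplus a_e}\oplus OM$ of rank $q^n$. Multiplication by $F^e_*f$ is an endomorphism of this module whose $q$-th power is the scalar $f$. Its determinant is therefore $f^{q^{n-1}}$. Since $f\in I_e(R)$, the first $a_e$ rows of its matrix have entries in $\m O$. Hence $q^{n-1}v(f)\geq a_ev(\m)$.
\end{proof}

Hypotheses (a) and (b) enter the proofs of \eqref{eq.main} and \eqref{eq.factor} only through the following property.

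\begin{definition}
Let $\pi\colon Y\to X$ be a birational morphism of integral schemes with function field $K$. Let $y\in Y$, $R=\OO_{X,\pi(y)}$ and $S=\OO_{Y,y}$. We call $y$ \emph{admissible} if, for all $e$ and all $\phi\in\Hom_R(F^e_*R,R)$, the induced map $F^e_*K\to K$ sends $F^e_*S$ into $S$.
\end{definition}

By \cite[Lemma 2.2]{MPST}, applied to a neighborhood of $y$, each of (a) and (b) implies that $y$ is admissible. If $y$ is admissible, then the definitions give
\begin{equation}\label{eq.contract}
R\cap I_e(S)\subseteq I_e(R).
\end{equation}
The next two lemmas let us work at closed points with algebraically closed residue fields.

\begin{lemma}\label{lem.closed}
Let $\pi\colon Y\to\Spec R$ be proper and birational, with $R$ local and with $R$ and $Y$ normal. Let $y$ be an admissible point of the closed fiber. Then every point $y'$ in some dense open subset of $\overline{\{y\}}$ is admissible, and $s_{y'}\leq s_y$.
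\end{lemma}

\begin{proof}
Choose $y'$ outside the finitely many exceptional prime divisors that do not contain $y$. The ring $\OO_{Y,y'}$ is the intersection of its localizations at primes of height one. Each of these is a localization of $R$ or of $\OO_{Y,y}$, so it is preserved by every $\phi\in\Hom_R(F^e_*R,R)$. The inequality is part of (F1).
\end{proof}

\begin{lemma}\label{lem.basechange}
Let $(R,\m)$ be a strongly $F$-regular local ring, and let $Y\to\Spec R$ be proper and birational with $Y$ integral. There is a flat local map $R\to R'$ with the following properties.
\begin{enumerate}
\item The ring $R'$ is a complete normal domain, $R'/\m R'$ is an uncountable algebraically closed field, and $s(R')=s(R)$.
\item The scheme $Y'=Y\times_{\Spec R}\Spec R'$ is integral and birational over $\Spec R'$.
\item If $y'$ lies in the closed fiber of $Y'$ and has admissible image $y\in Y$, then $y'$ is admissible and $s(\OO_{Y',y'})\leq s(\OO_{Y,y})$.
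\end{enumerate}
\end{lemma}

\begin{proof}
Write $\widehat R=\kk_0[[t_1,\dots,t_N]]/\mathfrak a$. Choose an uncountable algebraically closed field $\kk\supseteq\kk_0$, and put $R'=\kk[[t_1,\dots,t_N]]/(\mathfrak a)$. Then (1) follows from (F3) and (F2), and the inequality in (3) follows from (F3). Let $K$ and $K'$ be the fraction fields of $R$ and $R'$. For a nonempty affine open set $\Spec B\subseteq Y$, flatness gives $B\otimes_RR'\subseteq K\otimes_RR'\subseteq K'$. This proves (2).

It remains to check admissibility. Since $\kk$ is perfect and $\m R'$ is maximal, Nakayama's lemma shows that $F^e_*R$ generates $F^e_*R'$ over $R'$. Put $S=\OO_{Y,y}$ and form the compositum $SR'\subseteq K'$. Then $F^e_*S$ generates $F^e_*(SR')$ over $R'$. Now let $\phi'\in\Hom_{R'}(F^e_*R',R')$. Its restriction to $F^e_*R$ lies in
\[
\Hom_R(F^e_*R,R')=\Hom_R(F^e_*R,R)\otimes_RR',
\]
so it has the form $\sum r_i'\phi_i$. The same formula holds on $F^e_*K$. Hence $\phi'(F^e_*S)\subseteq SR'$, and therefore $\phi'(F^e_*(SR'))\subseteq SR'$. This inclusion passes to the localization $\OO_{Y',y'}$ of $SR'$.
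\end{proof}

\section{Growth of colengths along a birational morphism}\label{sec.growth}

This section makes no use of Frobenius. We work in the following situation.

\begin{setting}\label{setting}
Let $\kk$ be an uncountable algebraically closed field. Let $(R,\m)$ be a complete normal local domain of dimension $n\geq2$ with coefficient field $\kk$ and fraction field $K$. Let $Y\to\Spec R$ be proper and birational with $Y$ integral. Fix distinct points $y$ and $z$ of the closed fiber, with $y$ closed. Put $(S,\n)=\OO_{Y,y}$ and $T=\OO_{Y,z}$.
\end{setting}

The ring $S$ has dimension $n$ and residue field $\kk$, so lengths over $R$ and over $S$ are dimensions over $\kk$. Fix an ideal $\fc\subseteq T$ primary to the maximal ideal. For real $t\geq 0$ put
\[
\fb_t=R\cap\overline{\fc^{\lceil t\rceil}} .
\]
The ideals $\fb_1,\fb_2,\dots$ form a graded family of $\m$-primary ideals in an analytically unramified ring. By \cite[Theorem 6.5]{Cut}, the following limits therefore exist and agree:
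\begin{equation}\label{eq.V}
V:=\lim_{m\to\infty}\frac{n!\,\ell(R/\fb_m)}{m^n}=\lim_{m\to\infty}\frac{\ee(\fb_m)}{m^n}.
\end{equation}

We need two lemmas. The first is a count of monomials in the spirit of Macaulay's bound on Hilbert functions.

\begin{lemma}\label{lem.socle}
Let $M$ be a finite-dimensional module over $\kk[x_1,\dots,x_n]$, and put $\fx=(x_1,\dots,x_n)$. Suppose that $\fx^NM=0$, and that $h,j\geq0$ satisfy
\[
\ell\Big(\frac{\fx^iM}{(x_1,\dots,x_{n-1})\fx^{i-1}M+\fx^{i+1}M}\Big)\leq j\qquad\text{for all } i>h .
\]
If $\Sigma\subseteq\fx^kM$ is a subspace with $\fx\Sigma=0$, then
\[
(k-h)\,\ell(\Sigma)\leq(n-1)\,\ell(M)+jN^n .
\]
\end{lemma}

\begin{proof}
Fix generators $g_1,\dots,g_r$ of $M$. Order the formal monomials $x^ag_l$ by the lexicographic order of the tuples
\[
(|a|,\,-a_n,\,a_1,\dots,a_{n-1},\,l).
\]
Multiplication by a variable preserves this order. Call a monomial \emph{standard} if its image in $M$ is not in the span of the images of larger monomials. Monomials of degree at least $N$ vanish in $M$. Hence the standard monomials form a basis of $M$, and each monomial is a combination of standard monomials that are at least as large. A divisor of a standard monomial is standard.

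Let $i>h$. The subspace $(x_1,\dots,x_{n-1})\fx^{i-1}M+\fx^{i+1}M$ is spanned by the monomials that are larger than all of $x_n^ig_1,\dots,x_n^ig_r$. So at most $j$ of the latter are standard. Every standard monomial with $a_n=i$ is a multiple of one of these standard ones, and all its exponents are less than $N$. Thus at most $jN^n$ standard monomials have $a_n>h$.

For $0\neq\sigma\in\Sigma$, consider the smallest standard monomial occurring in $\sigma$. Let $\Gamma$ be the set of monomials obtained in this way. It has $\ell(\Sigma)$ elements, all of degree at least $k$. Since $x_i\sigma=0$, no monomial $x_i\gamma$ with $\gamma\in\Gamma$ is standard. Hence no element of $\Gamma$ divides another.

Write $a_i(\gamma)$ for the exponent of $x_i$ in $\gamma$. For fixed $i$, the monomials $\gamma/x_i^b$ with $\gamma\in\Gamma$ and $0\leq b<a_i(\gamma)$ are standard and pairwise distinct. For $i=n$ we count only those whose exponent of $x_n$ exceeds $h$. We obtain
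\[
\sum_{\gamma\in\Gamma}a_i(\gamma)\leq\ell(M)\quad\text{for } i<n,\qquad\quad \sum_{\gamma\in\Gamma}\big(a_n(\gamma)-h\big)\leq jN^n .
\]
The sum of these $n$ inequalities gives the lemma.
\end{proof}

The second lemma says that $\fb_mS$ behaves asymptotically like an ideal with $n-1$ generators. It is here that we use $z\neq y$. One may view it as a local form of the asymptotic orthogonality of Fujita approximations \cite[Theorem 4.1]{BDPP}.

We use Fujita approximation in the form given by Lazarsfeld and Musta\c{t}\u{a} \cite[Theorem 3.5]{LM}. Let $H_\bullet$ be a graded linear series on a projective $\kk$-variety of dimension $d$, and put $\vol(H_\bullet)=\limsup_m d!\,\ell(H_m)/m^d$. Suppose that for all $m\gg0$ the space $H_m$ is nonzero and defines a birational map onto its image. Then, for every $\epsilon>0$ and all $m\gg0$, this image has degree at least $(\vol(H_\bullet)-\epsilon)m^d$.

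\begin{lemma}\label{lem.approx}
For every $\epsilon>0$ there are integers $m\geq1$ and $h\geq0$, and a parameter ideal $\ff=(f_1,\dots,f_n)\subseteq\fb_m$ of $R$, such that $\ee(\ff)\leq(V+\epsilon)m^n$ and
\[
\ell\Big(\frac{\ff^iS}{(f_1,\dots,f_{n-1})\ff^{i-1}S+\ff^{i+1}S}\Big)\leq2\epsilon m^n\qquad\text{for all } i>h .
\]
\end{lemma}

\begin{proof}
We show that valuations centered at $z$ account for almost all of $\ee(\fb_m)$, so that little is left for $y$.

\smallskip
\emph{Step 1: the valuations.} The Rees valuations of $\fc$ are discrete valuations of $K$ centered at $z$. We normalize them to have value group $\ZZ$. By the dimension formula, their residue fields are finitely generated of transcendence degree $n-1$ over $\kk$. Choose a minimal subset $v_1,\dots,v_r$ of them that computes the function $f\mapsto\min_v v(f)/v(\fc)$ on $R$. Put $c_i=v_i(\fc)$. Then
\[
\fb_m=\{f\in R\mid v_i(f)\geq mc_i\text{ for } i=1,\dots,r\}.
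\]
We claim the following, for each $i$ and each $N$.
\begin{itemize}
\item[$(*)$] For all integers $w\gg0$ there is $g\in R$ with $v_i(g)=w$ and $v_l(g)/c_l\geq w/c_i+N$ for all $l\neq i$.
\end{itemize}
By minimality there is $0\neq g_i\in\m$ with $v_i(g_i)/c_i<v_l(g_i)/c_l$ for all $l\neq i$. The monoid $v_i(R\setminus\{0\})$ generates the group $\ZZ$, so it meets every residue class modulo $v_i(g_i)$. We may thus take $g=g'g_i^b$, with $g'$ in a fixed finite set and $b\gg0$.

\smallskip
\emph{Step 2: the linear series.} Fix $i$, let $K_i$ be the residue field of $v_i$, and choose $u\in K$ with $v_i(u)=c_i$. Let $H^i_m\subseteq K_i$ be the space of residues of the elements $f/u^m$ with $f\in\fb_m$.

These spaces form a graded linear series. To see this, realize $v_i$ by a prime divisor $E$ on a normal projective birational model of $\Spec R$. Then $E$ is a projective $\kk$-variety with function field $K_i$. Choose a section $\tau$ of a sufficiently ample line bundle $\mathcal L$ on the model such that $\tau|_E\neq0$ and $\Div\tau\geq\Div u-c_iE$. For $f\in\fb_m$ the section $\tau^mf/u^m$ is regular. So multiplication by $(\tau|_E)^m$ embeds $H^i_m$ in $H^0(E,\mathcal L^m|_E)$.

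Every nonzero element of $K_i$ is the residue of a fraction $f/f'$ with $f,f'\in R$ and $v_i(f)=v_i(f')$. For $m\gg0$, property $(*)$ gives $g$ with $fg,f'g\in\fb_m$ and $v_i(fg)=mc_i$. The given element is then a ratio of elements of $H^i_m$. Since $K_i$ is finitely generated, $H^i_m$ defines a birational map for all $m\gg0$.

Next we pass from $\fb_m$ to $\fb_{m+1}$ by raising the required values of the $v_i$ by one unit at a time. By $(*)$, there is an integer $C$ such that for all $i$ and all $0\leq b<c_i$ some $g_{i,b}\in R$ satisfies
\[
v_i(g_{i,b})=Cc_i-b,\qquad v_l(g_{i,b})\geq Cc_l\quad\text{for } l\neq i .
\]
Consider the step that raises the bound on $v_i$ from $mc_i+b$ to $mc_i+b+1$. Multiplication by $g_{i,b}$ embeds the corresponding quotient of ideals in $H^i_{m+C}$. Therefore $\ell(\fb_m/\fb_{m+1})\leq\sum_ic_i\,\ell(H^i_{m+C})$. Summing over $m$ gives $V\leq\sum_ic_i\vol(H^i_\bullet)$.

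Let $d_i$ be the degree of the image of the map defined by $H^i_m$. By Fujita approximation and \eqref{eq.V}, we can fix $m\gg0$ so that
\begin{equation}\label{eq.mass}
\ee(\fb_m)\leq(V+\epsilon)m^n\qquad\text{and}\qquad\sum_imc_id_i\geq(V-\epsilon)m^n .
\end{equation}
Let $f_1,\dots,f_n$ be general $\kk$-linear combinations of generators of $\fb_m$. They generate a reduction $\ff$ of $\fb_m$, so $\ee(\ff)=\ee(\fb_m)$. Since $\fb_m/\m\fb_m$ surjects onto each $H^i_m$, their images there are general. Thus $v_i(f_1)=\dots=v_i(f_n)=mc_i$, and $K_i$ has degree $d_i$ over the purely transcendental subfield generated by the residues of $f_1/f_n,\dots,f_{n-1}/f_n$.

\smallskip
\emph{Step 3: counting degrees.} The ring $R$ is finite of rank $\ee(\ff)$ over $P=\kk[[f_1,\dots,f_n]]$. Let $B$ be the blowup of the closed point of $\Spec P$, and let $\xi$ be the generic point of its exceptional divisor $\PP^{n-1}$. Let $W$ be the blowup of $\ff\OO_Y$. The induced map $W\to B$ is proper and generically finite of degree $\ee(\ff)$. The preimage of $\PP^{n-1}$ is $D=\Proj\gr_\ff\OO_Y$.

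The scheme $W$ is integral, and $\OO_{B,\xi}$ is a discrete valuation ring with uniformizer $f_n$. So $W$ is finite and flat over this ring, and $D_\xi$ has degree $\ee(\ff)$ over $\kk(\xi)$. The center $w_i$ of $v_i$ on $W$ lies over $\xi\in B$ and over $z\in Y$. The valuation ring of $v_i$ is a localization of the normalization of the one-dimensional ring $\OO_{W,w_i}$. Over $\OO_{B,\xi}$ it has ramification index $mc_i$ and residue degree $d_i$. Normalization does not change the length of the quotient by $f_n$. Hence the part of $D_\xi$ supported on $\{w_1,\dots,w_r\}$ has degree at least $\sum_imc_id_i$.

Let $D'\subseteq D$ be the closure of $\{w_1,\dots,w_r\}$. Since $y$ is closed and $z\neq y$, the points of $D'$ over $y$ form a closed set of dimension less than $n-1$. So there is a dense open set $U\subseteq\PP^{n-1}$ over which $D$ is finite and flat, $D'$ is open and closed in $D$, and $D'$ has no point over $y$. By \eqref{eq.mass}, in the fiber of $D$ over a closed point of $U$, the part lying over $y$ has length at most
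\[
\ee(\ff)-\sum_imc_id_i\leq2\epsilon m^n .
\]

After a linear change of $f_1,\dots,f_n$, we may assume that $[0:\dots:0:1]\in U$. Let $Q$ be the quotient of $\gr_\ff S$ by the classes of $f_1,\dots,f_{n-1}$ in degree one. Then $\Proj Q$ is the part over $y$ of the fiber of $D$ over $[0:\dots:0:1]$. For $i\gg0$, the graded piece $Q_i$ has the same length as this finite scheme. Since $Q_i$ is the module in the statement, we are done.
\end{proof}

We can now prove the growth estimate. In its statement and proof, ideals of $R$ are \emph{not} extended to $S$ unless this is indicated. Thus $R+I_e$ and $\fb_t+I_e$ are sums of $R$-submodules of $S$.

\begin{proposition}\label{prop.growth}
Let $I_e\subseteq S$ be ideals such that $\n^{Cq}\subseteq I_e$ for some integer $C$ and all $e$. Put $\delta=\limsup_e\ell(S/(R+I_e))/q^n$. Then for all real $0<\mu<\lambda$,
\[
\limsup_{e\to\infty}\frac{\ell\big(S/(\fb_{\lambda q}+I_e)\big)}{q^n}\ \leq\ \Big(\frac\lambda\mu\Big)^{n-1}\Big(\delta+\frac{V\mu^n}{n!}\Big).
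\]
\end{proposition}

\begin{proof}
By the Izumi--Rees theorem \cite{Rees}, a divisorial valuation centered at $\m$ is bounded on $R$ by a constant multiple of $\ord_\m$. So there is an integer $C_1$ with $\fb_{C_1q}\subseteq\m^{Cq}\subseteq I_e$ for all $e$.

Fix $\epsilon>0$, and take $m$, $h$ and $\ff$ from Lemma \ref{lem.approx}. Put $N=\lceil C_1q/m\rceil$, so that $\ff^NS\subseteq I_e$. Define
\[
L_e(k)=\ell\big(S/(\ff^k+I_e)\big)+2\epsilon m^nN^n .
\]
Let $x_i$ act on $M=S/(\ff^{k+1}+I_e)$ as $f_i$, and let $\Sigma\subseteq M$ be the image of $\ff^k$. Since $M$ is a quotient of $S$, Lemma \ref{lem.socle} applies with $j=2\epsilon m^n$. As $n\geq2$, it yields
\[
(k-h)\big(L_e(k+1)-L_e(k)\big)\leq(n-1)L_e(k+1).
\]
Equivalently, $L_e(k)\big/\binom{k-h-1}{n-1}$ is non-increasing for $k\geq h+n$.

Now compare $k_1=\lceil\mu q/m\rceil$ with $k_2=\lceil\lambda q/m\rceil$. Since $\ff^{k_2}\subseteq\fb_{\lambda q}$, for $e\gg0$ we get
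\[
\ell\big(S/(\fb_{\lambda q}+I_e)\big)\leq L_e(k_2)\leq\frac{\binom{k_2-h-1}{n-1}}{\binom{k_1-h-1}{n-1}}\,L_e(k_1).
\]
The integers $m$ and $h$ do not depend on $e$, so the ratio of binomial coefficients tends to $(\lambda/\mu)^{n-1}$. Also
\[
L_e(k_1)\leq\ell\big(S/(R+I_e)\big)+\ell(R/\ff^{k_1})+2\epsilon m^nN^n .
\]
Hence $\limsup_eL_e(k_1)/q^n\leq\delta+(V+\epsilon)\mu^n/n!+2\epsilon C_1^n$. Since $C_1$ does not depend on $\epsilon$, we finish by letting $\epsilon\to0$.
\end{proof}

\section{Lower bounds for the increase of $F$-signature}\label{sec.main}

In Setting \ref{setting}, suppose that $R$ is strongly $F$-regular and that $y$ is admissible. By (F1), Proposition \ref{prop.growth} applies to the ideals $I_e(S)$. Put
\[
\delta_e=\ell\big(S/(R+I_e(S))\big),\qquad\delta=\limsup_{e\to\infty}\delta_e/q^n .
\]
For every ideal $\fb\subseteq R$ we have
\begin{equation}\label{eq.split}
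\ell\big(S/(\fb+I_e(S))\big)=\delta_e+\ell\big(R/(\fb+(R\cap I_e(S)))\big).
\end{equation}
Taking $\fb=0$ and using \eqref{eq.contract}, we find
\begin{equation}\label{eq.delta}
s(S)-s(R)\geq\delta .
\end{equation}
We bound $\delta$ from below by making two different choices of $z$ and $\fc$.

\begin{proposition}\label{prop.delta}
In this situation, suppose that $y\in\overline{\{z\}}$, and put $c=\dim T$. Then
\[
\delta\geq\frac1n\Big(\frac{s(R)}c\Big)^{n-1}s(S).
\]
\end{proposition}

\begin{proof}
Let $\fc$ be the maximal ideal of $T$, and put
\[
G(t)=\frac{1}{t^{n-1}}\Big(\delta+\frac{Vt^n}{n!}\Big)\qquad\text{for } t>0 .
\]
Fix $0<\alpha<s(R)$. Every Rees valuation $v$ of $\fc$ satisfies $v(\m)\geq v(\fc)$. So \eqref{eq.contract} and Lemma \ref{lem.det} give
\[
R\cap I_e(S)\subseteq I_e(R)\subseteq\fb_{\alpha q}\qquad\text{for } e\gg0 .
\]
By \eqref{eq.split} and \eqref{eq.V}, it follows that
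\[
\limsup_{e\to\infty}\frac{\ell\big(S/(\fb_{\alpha q}+I_e(S))\big)}{q^n}=\delta+\frac{V\alpha^n}{n!}.
\]
Proposition \ref{prop.growth} now says that $G(\alpha)\leq G(\mu)$ for all $0<\mu<\alpha$. Thus $G'(\alpha)\leq0$, that is,
\begin{equation}\label{eq.Vbound}
\frac{V\alpha^n}{n!}\leq(n-1)\delta .
\end{equation}

Next fix $\lambda>c$, and note that $\lambda>1>\alpha$. By \eqref{eq.pigeon}, we have $\fb_{\lambda q}\subseteq\fc^{[q]}\subseteq I_e(T)$ for $e\gg0$. Since $T$ is a localization of $S$, (F1) gives $\fb_{\lambda q}\subseteq I_e(S)$. We apply Proposition \ref{prop.growth} again, now with $\mu=\alpha$, and use \eqref{eq.Vbound}:
\[
s(S)\leq\Big(\frac\lambda\alpha\Big)^{n-1}\Big(\delta+\frac{V\alpha^n}{n!}\Big)\leq n\Big(\frac\lambda\alpha\Big)^{n-1}\delta .
\]
Finally let $\lambda\to c$ and $\alpha\to s(R)$.
\end{proof}

For the rest of this section, $X$ is a strongly $F$-regular integral scheme, $\pi\colon Y\to X$ is proper and birational with $Y$ normal, $x$ is a point of $X$, and $n=\dim\OO_{X,x}$.

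\begin{theorem}\label{thm.gap}
Let $y\in\Exc(\pi)$ be an admissible point over $x$. Let $c$ be the codimension in $Y$ of a component $Z$ of $\pi^{-1}(x)$ through $y$. Then $1\leq c\leq n-1$ and
\[
s_y-s_x\geq\frac{s_x^{\,n-1}s_y}{n\,c^{\,n-1}}>\Big(\frac{s_x}n\Big)^n .
\]
\end{theorem}

\begin{proof}
We may assume that $X=\Spec\OO_{X,x}$. Zariski's main theorem gives $\dim Z\geq1$, and the dimension formula gives $c=n-\dim Z$. So $1\leq c\leq n-1$. Put $\theta=\frac1n(s_x/c)^{n-1}$, so that $\theta<1$. The first inequality reads
\[
(1-\theta)s_y\geq s_x .
\]
It is therefore enough to prove it after an operation that preserves $n$, $c$ and $s_x$ and does not increase $s_y$.

By Lemma \ref{lem.closed}, we may assume that $y$ is closed. We then make the base change of Lemma \ref{lem.basechange} and replace $y$ by a point above it. Let $z$ be the generic point of a component through $y$ of the base change of $Z$. This component has dimension $n-c$, so $z\neq y$ and the local ring at $z$ has dimension $c$. We are now in Setting \ref{setting}, and \eqref{eq.delta} and Proposition \ref{prop.delta} give the first inequality. The second follows from $s_y\geq s_x>0$ and $c<n$.
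\end{proof}

Our second choice of $\fc$ is a degeneracy ideal at another point of the fiber. It gives an inequality that is homogeneous in the $F$-signatures.

\begin{theorem}\label{thm.two}
Put $\kappa_n=(n-1)^{n-1}/n^{n^2}$. If $y$ and $z$ are distinct admissible points over $x$, then
\[
(s_y-s_x)\,s_z^{\,n-1}\geq\kappa_n\,s_x^{\,n}.
\]
Consequently, at most one admissible point $y$ over $x$ has $s_y<(1+\frac12\kappa_n)s_x$.
\end{theorem}

\begin{proof}
Since the fiber has two points, $n\geq2$. The closure of a non-closed point of the fiber has infinitely many closed points in each dense open subset. So by Lemma \ref{lem.closed} we may replace $y$ and $z$ by distinct closed admissible points. By Lemma \ref{lem.basechange} we may then assume that we are in Setting \ref{setting}. These steps preserve $s_x$ and do not increase $s_y$ or $s_z$.

Fix $e_0$, and put $q_0=p^{e_0}$ and $\fc=I_{e_0}(T)$. This is a proper ideal, by \eqref{eq.contract} at $z$. The ring $T$ has dimension $n$ and residue field $\kk$, and $R/\fb_q$ embeds in a quotient of $T/\fc^{[q]}$. Hence
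\[
V/n!\leq\ehk(\fc).
\]
Let $\lambda>n/q_0$. For $e\gg0$, \eqref{eq.pigeon}, (F1) and \eqref{eq.contract} give
\[
\fb_{\lambda q}\subseteq R\cap\fc^{[q/q_0]}\subseteq R\cap I_e(T)\subseteq I_e(R).
\]
We also have $R\cap I_e(S)\subseteq I_e(R)$. So \eqref{eq.split} shows that $\ell(S/(\fb_{\lambda q}+I_e(S)))\geq\ell(R/I_e(R))$. Proposition \ref{prop.growth}, with $\mu=t\lambda$ and $0<t<1$, now yields
\[
t^{n-1}s_x\leq\delta+t^n\lambda^n\ehk(\fc).
\]
The number $\delta$ does not depend on $\fc$. We let $\lambda\to n/q_0$ and then $e_0\to\infty$. By (F2) and \eqref{eq.delta},
\[
s_y-s_x\geq t^{n-1}s_x-t^nn^ns_z\qquad\text{for all } 0<t<1 .
\]
Take $t=(n-1)s_x/(n^{n+1}s_z)$, which is less than $1$ because $s_z\geq s_x$ by \eqref{eq.delta} at $z$. The right side becomes $t^{n-1}s_x/n=\kappa_ns_x^n/s_z^{n-1}$. This proves the inequality.

If both $s_y$ and $s_z$ were less than $(1+\frac12\kappa_n)s_x$, the inequality would give $(1+\frac12\kappa_n)^{n-1}>2$. This is false, since $\kappa_n<1/n$.
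\end{proof}

Finally, we combine Proposition \ref{prop.delta} with the summands of $F^e_*R$ that produce the factor $2$ in \cite[Theorem 3.2]{MPST}.

\begin{theorem}\label{thm.canonical}
Suppose that $\pi$ is small and is the blowup of $\OO_X(K_X)$. Let $y\in\Exc(\pi)$ lie over $x$, and let $c$ be as in Theorem \ref{thm.gap}. Then
\[
s_y-2s_x\geq\frac{s_x^{\,n-1}s_y}{n\,c^{\,n-1}} .
\]
\end{theorem}

\begin{proof}
The ring $\OO_{X,x}$ is not Gorenstein, because $\pi$ is not an isomorphism over $x$. We reduce to Setting \ref{setting} as in the proof of Theorem \ref{thm.gap}. The base change is flat and its closed fiber is a field, so it preserves the canonical module, its blowup, and smallness. Thus $R$ is not Gorenstein, and $\omega S$ is principal, where $\omega\subseteq K$ is a canonical module of $R$. The ring $S$ is normal by \eqref{eq.delta} and (F2).

By \cite[Lemma 3.1]{MPST}, there are split surjections $F^e_*R\to R^{\oplus a_e}\oplus\omega^{\oplus b_e}$ such that $a_e/q^n$ and $b_e/q^n$ both tend to $s(R)$. By smallness, the localizations of $S$ at primes of height one are localizations of $R$. So these surjections extend to maps
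\[
F^e_*S\to S^{\oplus a_e}\oplus(\omega S)^{\oplus b_e}\cong S^{\oplus(a_e+b_e)} .
\]
Reduce the target modulo $\n$. The resulting map to $\kk^{\oplus(a_e+b_e)}$ kills $F^e_*I_e(S)$. Its restriction to $F^e_*R$ is surjective, because $\omega\to\omega S/\n\omega S\cong\kk$ is surjective. Therefore $\ell(R/(R\cap I_e(S)))\geq a_e+b_e$. By \eqref{eq.split} we get $s(S)-2s(R)\geq\delta$, and Proposition \ref{prop.delta} completes the proof.
\end{proof}

\section{Examples of toric flips and flops}\label{sec.examples}

In dimension two, the singularity $A_r$ has a crepant partial resolution with an $A_{r-1}$ point $y$. Here $s_x=1/(r+1)$ and $s_y=1/r$, so $(s_y-s_x)/s_x^2\to1$ as $r\to\infty$. Thus the exponent in \eqref{eq.main} is optimal for $n=2$.

For $n\geq3$, all our examples come from one construction. Let $r,b,a$ be positive integers with $\gcd(r,a)=\gcd(b,a)=1$. Grade $A=\kk[u_0,u_1,w_1,\dots,w_{n-1}]$ by
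\[
\deg u_0=r,\qquad\deg u_1=b,\qquad\deg w_i=-a .
\]
Put $X=\Spec A_0$ and $Y=\Proj\bigoplus_{i\geq0}A_i$. These are normal toric varieties of dimension $n$. The morphism $\pi\colon Y\to X$ is small, and it contracts the curve $w_1=\dots=w_{n-1}=0$ to the torus-fixed point $x$. The sheaf $\OO_X(iK_X)$ corresponds to the module $A_{i((n-1)a-r-b)}$. Let $y$ be the origin of the chart $u_0\neq0$. It is a cyclic quotient singularity of type $\frac1r(b,-a,\dots,-a)$.

The $F$-signature at a torus-fixed point is the lattice volume of the polytope on which all primitive ray generators take values in $[0,1]$; see \cite{WY,VK}. In particular $s_y=1/r$. For $X$, the character lattice consists of the Laurent monomials of degree zero, and the ray generators are the $n+1$ exponent functions. The exponents of $u_1,w_1,\dots,w_{n-1}$ identify this lattice with a sublattice of index $r$ in $\ZZ^n$. Hence
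\begin{equation}\label{eq.toric}
\frac{s_x}{s_y}=\vol\Big\{(t,\tau_1,\dots,\tau_{n-1})\in[0,1]^n\ \Big|\ 0\leq a\sum_i\tau_i-bt\leq r\Big\}.
\end{equation}

\begin{example}[The exponent is optimal]\label{ex.flip}
Let $a\geq3$ be odd, $b=1$, and $r=(n-1)a-j$ with $j\in\{-1,1,2\}$. For $j=1$, the variety $X$ is Gorenstein and $\pi$ is crepant, so both (a) and (b) hold. For $j=2$, the variety $Y$ is the $\Proj$ of the canonical algebra of $X$. For $j=-1$, it is the $\Proj$ of the anti-canonical algebra.

The part of the cube where $a\sum\tau_i<t$ has volume $1/(n!\,a^{n-1})$. The upper inequality in \eqref{eq.toric} fails where $a\sum(1-\tau_i)<j-t$. That region has volume
\[
\frac{1}{(n-1)!\,a^{n-1}}\int_0^1\max(j-t,0)^{n-1}\,dt .
\]
Put $\gamma_{-1}=1$, $\gamma_1=2$ and $\gamma_2=2^n$. Then
\[
s_y=\frac1r,\qquad s_x=\frac1r\Big(1-\frac{\gamma_j}{n!\,a^{n-1}}\Big),\qquad
\lim_{a\to\infty}\frac{s_y-s_x}{s_x^{\,n}}=\gamma_j\,\frac{(n-1)^{n-1}}{n!}.
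\]
Since $s_x\to0$, no bound $s_y-s_x\geq Cs_x^{\,\beta}$ with $C>0$ and $\beta<n$ holds in any of these three families. Since $s_y/s_x\to1$, the point $y$ is an exception to \eqref{eq.factor} for $a\gg0$.
\end{example}

\begin{example}[The anti-canonical blowup]
Let $a=1$ and $r=b=n-1$. The anti-canonical algebra $\bigoplus_{i\geq0}A_{ir}$ is generated over $A_0$ by $u_0$ and $u_1$. So $\pi$ is the blowup of $\OO_X(-K_X)$. The region in \eqref{eq.toric} is given by $t\leq\frac1{n-1}\sum\tau_i$, and it has volume $1/2$. Thus $s_y=2s_x$. In every dimension $n\geq3$, equality is therefore attained in \cite[Theorem 3.2]{MPST} for the anti-canonical blowup. By Theorem \ref{thm.canonical}, it is never attained for the canonical blowup of a strongly $F$-regular singularity.
\end{example}

\begin{example}[The factor depends on the dimension]
Let $a=1$, $b=r$ and $n=2r+1$. The group $\mathrm{GL}_2$ acts transitively on the closed points of the exceptional curve, so they all have $F$-signature $s_y$. The function $\sigma=\sum\tau_i$ on $[0,1]^{2r}$ has mean $r$ and variance $r/6$. Integrating over $t$ in \eqref{eq.toric} and using the Cauchy--Schwarz inequality, we get
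\[
\frac{s_x}{s_y}=1-\frac1r\int_{[0,1]^{2r}}|\sigma-r|\,d\tau\ \geq\ 1-\frac1{\sqrt{3(n-1)}} .
\]
So no factor larger than $1$ works in \eqref{eq.factor} for all $n$ at once. For $r=1$ this is the small resolution of the three-dimensional ordinary double point, with $s_x=2/3$ and $s_y=1$.
\end{example}

\section{Further questions}

Let $C_n$ be the largest constant such that $s_y-s_x\geq C_ns_x^{\,n}$ always holds under the hypotheses of the Main Theorem. For $n\geq3$, Theorem \ref{thm.gap} and Example \ref{ex.flip} give
\[
\frac1{n(n-1)^{n-1}}\leq C_n\leq\frac{(n-1)^{n-1}}{n!}.
\]

\begin{question}
What is the value of $C_n$? Is it bounded below by a positive constant independent of $n$?
\end{question}

Our estimates are weakest when $n$ is large and $s_x$ is close to $1$. The following is a test case for that range.

\begin{question}
Suppose that $X$ is singular at $x$ and has a small or crepant resolution. Is $s_x\leq2/3$?
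\end{question}

\end{document}
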